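\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\newcommand*{\cH}{\mathcal H}
\newcommand*{\cK}{\mathcal K}
\newcommand*{\cL}{\mathcal L}
\newcommand*{\cE}{\mathcal E}
\newcommand*{\cT}{\mathcal T}
\newcommand*{\cN}{\mathcal N}
\newcommand*{\U}{\mathcal U}
\newcommand*{\B}{\mathbb B}
\newcommand*{\C}{\mathbb C}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\Q}{\mathbb Q}
\newcommand*{\Br}{\mathfrak B}
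\newcommand*{\Rep}{\mathfrak{Rep}}
\newcommand*{\id}{\mathrm{id}}
\newcommand*{\defeq}{\coloneqq}

\begin{document}

\title{Braided multiplicative unitaries without manageability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a braided multiplicative unitary and its semidirect product always have isomorphic tensor categories of representations. This removes both manageability assumptions from a theorem of Meyer and Roy. For the converse, we replace manageability by ergodicity, a strictly weaker condition, and characterise the ergodic multiplicative unitaries with projection that are semidirect products. We also show that an arbitrary multiplicative unitary with a manageable projection is a semidirect product if and only if the projection acts on representations. This can fail, even for a projection onto the group of order two. The counterexample comes from a group acting on a partially ordered set. It also shows that natural left absorbers need not exist.
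\end{abstract}

\maketitle

\section{Introduction}

Radford's Theorem~\cite{Radford} identifies Hopf algebras with a projection as the semidirect products built from braided Hopf algebras. Meyer, Roy and Woronowicz~\cite{MRW-semi} carry this over to manageable multiplicative unitaries. They attach a multiplicative unitary~\(W^C\), the semidirect product, to each braided multiplicative unitary \((W,U,V,F)\). Meyer and Roy \cite[Theorem~3.4]{MR} show that \(W^C\) and \((W,U,V,F)\) have isomorphic tensor categories of representations if both \(W\) and~\(W^C\) are manageable. We shall prove this for every braided multiplicative unitary (Theorem~\ref{the:main}). Only the seven equations that define such an object are needed.

Manageability serves two purposes in~\cite{MR}. It provides a natural left absorber in the representation category. And it implies, by \cite[Section~2]{MRW-hom}, that only scalars satisfy \(W(a\otimes1)=(1\otimes a)W\). We call~\(W\) \emph{ergodic} if it has this second property. Ergodicity is the usual tool for showing that an operator does not act on one of its legs. Even the existence of the braiding has been proved in this way. We shall see that both properties fail for general multiplicative unitaries. Our substitute is the observation that an invariant leg is trivial as soon as the operator is also an intertwiner of a certain kind. The Yetter--Drinfeld condition supplies exactly this extra information.

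It is then natural to ask for the whole of Radford's Theorem in this generality. Let \((W^C,P)\) be any multiplicative unitary with projection. Are its representations those of a braided multiplicative unitary, compatibly with the projection? For manageable~\(W^C\), the answer is yes by \cite{MRW-semi} and~\cite{MR}. The refinements of Radford's Theorem for operator algebras in \cite{KS,Roy} also stay within the manageable case. We give necessary and sufficient conditions in two larger classes (Theorem~\ref{the:converse}). If~\(W^C\) is ergodic, the condition is the existence of a relative version of the regular objects of Pinzari and Roberts~\cite{PR}. If~\(P\) is manageable and~\(W^C\) is arbitrary, the condition is that~\(P\) induces a functor on representations.

In general, the answer is no (Corollary~\ref{cor:counter}). We construct a multiplicative unitary with a projection onto~\(\Z/2\) that induces no functor. So the correspondence between bicharacters and tensor functors in \cite[Proposition~2.15]{MR}, which we extend to the ergodic case, does not extend to all multiplicative unitaries. The same construction gives a representation category without a left absorber. Whether this can happen is left open in \cite[Section~2.1]{MR}. One question remains that we cannot decide: we do not know whether the condition for ergodic~\(W^C\) is automatic when~\(P\) is not manageable.

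\section{Bicharacters and functors between representation categories}

We first examine what is left of the theory of bicharacters in \cite{Ng,MRW-hom} when nothing is assumed beyond the pentagon equation.

\begin{notation}
Hilbert spaces are separable, and those that carry a (braided) multiplicative unitary are non-zero. We write~\(\Sigma\) for the flip and use leg numbering, sometimes starting at~\(0\). An operator is \emph{trivial} in a leg if it commutes with all operators on that leg. Then it comes from an operator on the remaining legs.
\end{notation}

Let \(W\in\U(\cH\otimes\cH)\) be a multiplicative unitary, that is, \(W_{23}W_{12}=W_{12}W_{13}W_{23}\). Unitaries \(S\in\U(\cK\otimes\cH)\) and \(V\in\U(\cH\otimes\cL)\) are called a \emph{representation} and a \emph{left representation} of~\(W\), respectively, if
\begin{equation}\label{eq:rep}
W_{23}S_{12}=S_{12}S_{13}W_{23},\qquad V_{23}W_{12}=W_{12}V_{13}V_{23}.
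\end{equation}
The representations \(x=(\cK,S)\) and their intertwiners form a tensor category \(\Rep(W)\), with the tensor product \(S^1_{13}S^2_{23}\). Let \(\tau(x)\defeq(\cK,1)\) and \(\rho\defeq(\cH,W)\). The first equation in~\eqref{eq:rep} says that~\(S\) is an arrow \(x\otimes\rho\to\tau(x)\otimes\rho\). Writing it as \(S_{13}=S_{12}^*W_{23}S_{12}W_{23}^*\), we also see that
\begin{equation}\label{eq:leg}
S\in\B(\cK)\mathbin{\bar\otimes}M(W),
\end{equation}
where \(M(W)\) is the von Neumann algebra generated by the slices \((\omega\otimes\id)W\). We call a functor between representation categories \emph{concrete} if it is a strict tensor functor that changes neither Hilbert spaces nor operators. Such a functor fixes the trivial representations.

\begin{definition}
For a representation~\(S\) and a left representation~\(V\), let
\[
[S,V]\defeq V_{23}S_{12}^*V_{23}^*S_{12}\in\U(\cK\otimes\cH\otimes\cL).
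\]
We call \(S\) and~\(V\) \emph{paired} if \([S,V]\) is trivial in the leg~\(\cH\). Then we write \([S,V]=Z^S_{13}\), so that
\begin{equation}\label{eq:Z}
S_{12}^*V_{23}^*=V_{23}^*Z^S_{13}S_{12}^*.
\end{equation}
\end{definition}

The last part of the following lemma is the computation used to compose bicharacters in \cite[Section~3]{MRW-hom}.

\begin{lemma}\label{lem:pair}
Fix a left representation~\(V\).
\begin{enumerate}
\item \(W\) is paired with~\(V\), and \(Z^W=V^*\).
\item If \(S^1\) and~\(S^2\) are paired with~\(V\), then so is their tensor product, with the unitary \(Z^{S^2}_{23}Z^{S^1}_{13}\). An intertwiner \(S^1\to S^2\) intertwines \(Z^{S^1}\) and~\(Z^{S^2}\).
\item For any representation~\(S\), the unitary \(X=[S,V]\) satisfies
\begin{equation}\label{eq:invariant}
W_{23}X_{124}W_{23}^*=X_{134}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(1) restates~\eqref{eq:rep}. The formula in~(2) follows by using~\eqref{eq:Z} twice, and the claim about intertwiners is clear. For~(3), we use \(W_{23}V_{24}=V_{34}W_{23}V_{34}^*\) and that \(V_{34}\) commutes with~\(S_{12}\). This gives
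\[
W_{23}V_{24}S_{12}^*V_{24}^*W_{23}^*=V_{34}S_{13}^*V_{34}^*S_{12}^*.
\]
Now multiply on the right by \(W_{23}S_{12}W_{23}^*=S_{12}S_{13}\).
\end{proof}

\begin{definition}
Let \(\cN(W)\defeq\{a\in\B(\cH)\mid W(a\otimes1)=(1\otimes a)W\}\). We call~\(W\) \emph{ergodic} if \(\cN(W)=\C\cdot1\).
\end{definition}

Manageable multiplicative unitaries are ergodic by \cite[Section~2]{MRW-hom}. So are regular and semi-regular ones because \(\cN(W)\) is the commutant of the slices \((\id\otimes\omega)(\Sigma W)\). Example~\ref{exa:affine} is ergodic and not manageable. If~\(W\) is ergodic, then slicing shows that any solution~\(X\) of~\eqref{eq:invariant} is trivial in its middle leg.

A \emph{bicharacter} from~\(W\) to a multiplicative unitary~\(W'\) on~\(\cH'\) is a unitary \(B\in\U(\cH\otimes\cH')\) that is a left representation of~\(W\) and a representation of~\(W'\). We say that~\(B\) \emph{induces a functor} if it is paired with all representations of~\(W\).

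\begin{proposition}\label{pro:functor}
The map \(\Phi\mapsto B=\Phi(\rho)\) is a bijection from the concrete functors \(\Rep(W)\to\Rep(W')\) to the bicharacters that induce a functor. Its inverse is determined by
\begin{equation}\label{eq:induced}
B_{23}S_{12}B_{23}^*=S_{12}\Phi(S)_{13}.
\end{equation}
If~\(W\) is ergodic, then every bicharacter from~\(W\) induces a functor.
\end{proposition}

\begin{proof}
Applying~\(\Phi\) to the arrow \(S\colon x\otimes\rho\to\tau(x)\otimes\rho\) gives~\eqref{eq:induced}, as in \cite[Proposition~2.15]{MR}. So~\(B\) is a bicharacter, it is paired with every~\(S\), and it determines~\(\Phi\).

Conversely, let~\(B\) induce a functor. Then \(\Phi(S)\defeq(Z^S)^*\) satisfies~\eqref{eq:induced}. Conjugate~\(S_{01}\) by both sides of \(W'_{23}B_{12}=B_{12}B_{13}W'_{23}\) and cancel~\(S_{01}\). This gives
\[
W'_{23}\Phi(S)_{02}W_{23}'^*=\Phi(S)_{02}\Phi(S)_{03}.
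\]
So \(\Phi(S)\) is a representation. Lemma~\ref{lem:pair} shows that~\(\Phi\) is a concrete functor with \(\Phi(\rho)=B\). It also gives the last statement.
\end{proof}

The next lemma takes the place of ergodicity in Section~\ref{sec:main}.

\begin{lemma}\label{lem:descent}
Let \(W\) be any multiplicative unitary and let \(X\in\B(\cK\otimes\cH\otimes\cL)\) satisfy~\eqref{eq:invariant}. Assume that there are \(Q,Q'\in\U(\cK\otimes\cL\otimes\cH)\) with
\[
X_{123}Q_{134}W_{24}=Q'_{134}W_{24}X_{123}.
\]
Then \(X=X'_{13}\) for an operator \(X'\in\B(\cK\otimes\cL)\) with \(X'_{12}Q=Q'X'_{12}\).
\end{lemma}

\begin{proof}
Equation~\eqref{eq:invariant} says that \(W_{24}X_{123}W_{24}^*=X_{143}\). So the assumption becomes \(X_{123}=Q'_{134}X_{143}Q_{134}^*\). The right side does not involve the second leg. Both claims follow.
\end{proof}

\section{Representations of the semidirect product}\label{sec:main}

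Let~\(W\) be any multiplicative unitary on~\(\cH\). A representation~\(U\) and a left representation~\(V\) on the same Hilbert space~\(\cL\) satisfy the \emph{Yetter--Drinfeld condition} if
\begin{equation}\label{eq:YD}
U_{23}W_{13}V_{12}=V_{12}W_{13}U_{23}\qquad\text{in }\U(\cH\otimes\cL\otimes\cH).
\end{equation}
The definitions in \cite[Section~3]{MR} use the braiding operators \(Z^S\Sigma\). So our first task is to show that these exist.

\begin{lemma}\label{lem:braiding}
Assume~\eqref{eq:YD}. Then every representation~\(S\) is paired with~\(V\), and
\begin{equation}\label{eq:Z-equiv}
Z^S_{12}U_{23}S_{13}=S_{13}U_{23}Z^S_{12}.
\end{equation}
The unitary \(Z\defeq Z^U\) satisfies
\begin{equation}\label{eq:ZV}
V_{13}V_{12}Z_{23}=Z_{23}V_{12}V_{13}.
\end{equation}
\end{lemma}

\begin{proof}
On \(\cK\otimes\cH\otimes\cL\otimes\cH\), conjugate successively by \(S_{12}\), \(V_{23}^*\), \(S_{12}^*\) and~\(V_{23}\). By \eqref{eq:rep} and~\eqref{eq:YD}, this has the following effect:
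\[
U_{34}S_{14}W_{24}\mapsto U_{34}W_{24}\mapsto W_{24}U_{34}\mapsto S_{14}W_{24}U_{34}\mapsto S_{14}U_{34}W_{24}.
\]
The composite is conjugation by \([S,V]\). So Lemmas \ref{lem:pair}(3) and~\ref{lem:descent} show that \(S\) and~\(V\) are paired and give~\eqref{eq:Z-equiv}.

By~\eqref{eq:YD}, \(V\) is an intertwiner from the representation \(W_{13}U_{23}\) to the representation \(U_{23}W_{13}\). Lemma~\ref{lem:pair} gives \(V_{12}Z_{23}V_{13}^*=V_{13}^*Z_{23}V_{12}\), which is~\eqref{eq:ZV}.
\end{proof}

\begin{definition}[\cite{MRW-semi}]
A \emph{braided multiplicative unitary} \(\Br=(W,U,V,F)\) consists of \(W,U,V\) as in Lemma~\ref{lem:braiding} and a unitary \(F\in\U(\cL\otimes\cL)\) such that \(F_{12}\) commutes with \(U_{13}U_{23}\), \(F_{23}\) commutes with \(V_{13}V_{12}\), and
\[
F_{23}F_{12}=F_{12}Z_{23}F_{13}Z_{23}^*F_{23}.
\]
Its \emph{semidirect product} is
\[
W^C\defeq W_{13}U_{23}V_{34}^*F_{24}V_{34}\in\U(\cH\otimes\cL\otimes\cH\otimes\cL).
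\]
\end{definition}

\begin{definition}[{\cite[Definition~3.1]{MR}}]
Let \((\cK,S)\) be a representation of~\(W\). A unitary \(T\in\U(\cK\otimes\cL)\) is \emph{equivariant} if \(T_{12}\) commutes with \(S_{13}U_{23}\). The triple \((\cK,S,T)\) is a \emph{representation} of~\(\Br\) if, in addition,
\begin{equation}\label{eq:braided}
F_{23}T_{12}=T_{12}Z_{23}T_{13}Z_{23}^*F_{23}.
\end{equation}
The arrows in \(\Rep(\Br)\) are the operators that intertwine both \(S\) and~\(T\). The tensor product of \((\cK^1,S^1,T^1)\) and \((\cK^2,S^2,T^2)\) is
\begin{equation}\label{eq:tensor}
\bigl(\cK^1\otimes\cK^2,\ S^1_{13}S^2_{23},\ Z^{S^2}_{23}T^1_{13}(Z^{S^2}_{23})^*T^2_{23}\bigr).
\end{equation}
\end{definition}

The last unitary in~\eqref{eq:tensor} is equivariant by~\eqref{eq:Z-equiv}. That it satisfies~\eqref{eq:braided} will come out of the proof of Theorem~\ref{the:main}. We shall need the auxiliary unitaries
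\[
P\defeq W_{13}U_{23}\in\U(\cH\otimes\cL\otimes\cH),\qquad
Y\defeq W_{12}V_{23}^*\in\U(\cH\otimes\cH\otimes\cL).
\]
The first is a representation of~\(W\). For the second, \eqref{eq:rep} gives
\begin{equation}\label{eq:Y}
V_{23}Y_{123}=W_{12}V_{13}.
\end{equation}

\begin{lemma}\label{lem:A}
Let~\(S\) be a representation of~\(W\) and let~\(T\) be an equivariant unitary. Define \(A\defeq S_{01}V_{12}^*T_{02}V_{12}\in\U(\cK\otimes\cH\otimes\cL)\). Then
\begin{align}
P_{123}A_{012}P_{123}^*&=A_{012}S_{03},\label{eq:R}\\
Y_{123}A_{013}Y_{123}^*&=S_{01}A_{023}.\label{eq:L}
\end{align}
Moreover, \(T\) satisfies~\eqref{eq:braided} if and only if
\begin{equation}\label{eq:Arep}
W^C_{1234}A_{012}(W^C_{1234})^*=A_{012}A_{034}.
\end{equation}
\end{lemma}

\begin{proof}
Let \(\tilde T_{012}\defeq V_{12}^*T_{02}V_{12}\). Equivariance and~\eqref{eq:YD} show that \(\tilde T_{012}\) commutes with \(S_{03}P_{123}\). So
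\begin{equation}\label{eq:Pconj}
P_{123}\tilde T_{012}P_{123}^*=S_{03}^*\tilde T_{012}S_{03},\qquad
P_{123}S_{01}P_{123}^*=S_{01}S_{03}.
\end{equation}
This gives~\eqref{eq:R}. Conjugation by~\(Y_{123}\) takes \(S_{01}\) to \(S_{01}S_{02}\). By~\eqref{eq:Y}, it takes \(\tilde T_{013}\) to~\(\tilde T_{023}\). This gives~\eqref{eq:L}.

Write \(W^C=P_{123}\tilde F\) with \(\tilde F\defeq V_{34}^*F_{24}V_{34}\). Since \(\tilde F\) commutes with~\(S_{01}\), the equations~\eqref{eq:Pconj} turn~\eqref{eq:Arep} into
\begin{equation}\label{eq:middle}
\tilde F\tilde T_{012}\tilde F^*=\tilde T_{012}\cdot P_{123}^*\tilde T_{034}P_{123}.
\end{equation}
Lemma~\ref{lem:pair} gives \(Z^P_{124}=Z_{24}V_{14}^*\). Hence~\eqref{eq:Z} implies
\[
P_{123}^*\tilde T_{034}P_{123}=GT_{04}G^*\qquad\text{with }G\defeq V_{34}^*Z_{24}V_{14}^*.
\]
Now conjugate~\eqref{eq:middle} by \(\Theta\defeq V_{14}V_{12}V_{34}\). This takes \(\tilde T_{012}\) to~\(T_{02}\). It takes~\(\tilde F\) to~\(F_{24}\) because \(F_{24}\) commutes with \(V_{14}V_{12}\). And \(\Theta G=Z_{24}V_{12}\) by~\eqref{eq:ZV}. So~\eqref{eq:middle} is equivalent to \(F_{24}T_{02}F_{24}^*=T_{02}Z_{24}T_{04}Z_{24}^*\), which is~\eqref{eq:braided}.
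\end{proof}

\begin{theorem}\label{the:main}
Let \(\Br=(W,U,V,F)\) be any braided multiplicative unitary. Then \(W^C\) is a multiplicative unitary, and
\[
(\cK,S,T)\mapsto(\cK,\ S_{01}V_{12}^*T_{02}V_{12})
\]
is a concrete isomorphism of tensor categories \(\Rep(\Br)\to\Rep(W^C)\).
\end{theorem}

\begin{proof}
The triple \((\cH\otimes\cL,P,1\otimes F)\) is a representation of~\(\Br\), and the associated unitary~\(A\) is~\(W^C\). So Lemma~\ref{lem:A} shows that~\(W^C\) is multiplicative and that our map takes values in \(\Rep(W^C)\).

By~\eqref{eq:R}, an operator that intertwines \(A^1\) and~\(A^2\) intertwines \(S^1\) and~\(S^2\), hence also \(T^1\) and~\(T^2\). The converse is clear. So our map is a fully faithful functor and injective on objects. On \(\cK^1\otimes\cK^2\otimes\cH\otimes\cL\), equation~\eqref{eq:Z} gives
\[
A^1_{134}A^2_{234}=S^1_{13}S^2_{23}\,V_{34}^*\,Z^{S^2}_{24}T^1_{14}(Z^{S^2}_{24})^*T^2_{24}\,V_{34}.
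\]
Thus~\eqref{eq:tensor} is a representation of~\(\Br\) by Lemma~\ref{lem:A}, and the functor preserves tensor products.

It remains to factor an arbitrary representation \((\cK,A)\) of~\(W^C\). We first find~\(S\). Let \(\cH^C\defeq\cH\otimes\cL\) and define normal \({}^*\)-homomorphisms on \(\B(\cH^C)\) by
\begin{align*}
\Delta(m)&\defeq W^C(m\otimes1)(W^C)^*\in\B(\cH^C\otimes\cH^C),\\
\Delta_R(m)&\defeq P(m\otimes1)P^*\in\B(\cH^C\otimes\cH),\\
\Delta_L(m)&\defeq Y_{123}m_{13}Y_{123}^*\in\B(\cH\otimes\cH^C).
\end{align*}
The last two play the role of the right and left quantum group homomorphisms in \cite{MRW-hom,MRW-semi}. For the rest of this paragraph, \(\cH^C\) counts as one leg. Equations \eqref{eq:R} and~\eqref{eq:L} for the triple \((\cH^C,P,1\otimes F)\) say that
\[
(\id\otimes\Delta_R)W^C=W^C_{01}P_{02},\qquad(\id\otimes\Delta_L)W^C=P_{01}W^C_{02}.
\]
So \((\Delta_R\otimes\id)\Delta\) and \((\id\otimes\Delta_L)\Delta\), applied to the second leg of~\(W^C\), both give \(W^C_{01}P_{02}W^C_{03}\). Therefore, these two maps agree on \(M(W^C)\). By~\eqref{eq:leg}, they agree on the second leg of~\(A\). Since \((\id\otimes\Delta)A=A_{01}A_{02}\), this means that
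\[
A_{01}^*\bigl((\id\otimes\Delta_R)A\bigr)_{012}=\bigl((\id\otimes\Delta_L)A\bigr)_{023}A_{03}^*.
\]
The left side is trivial in leg~\(3\) and the right side in leg~\(1\). So both are equal to~\(S_{02}\) for some \(S\in\U(\cK\otimes\cH)\). Thus \eqref{eq:R} and~\eqref{eq:L} hold for \(A\) and~\(S\). Since~\(P\) is a representation of~\(W\), the computation in the proof of Proposition~\ref{pro:functor} shows that~\(S\) is one as well.

Now we find~\(T\). Let \(X\defeq V_{12}S_{01}^*A_{012}V_{12}^*\). By~\eqref{eq:L}, conjugation by~\(Y_{123}\) takes \(S_{01}^*A_{013}\) to \(S_{02}^*A_{023}\). Together with~\eqref{eq:Y}, this gives
\[
W_{12}X_{013}W_{12}^*=X_{023}.
\]
By~\eqref{eq:R}, \(S_{01}^*A_{012}\) commutes with \(S_{03}W_{13}U_{23}\). So \(X_{012}\) commutes with \(S_{03}U_{23}W_{13}\) by~\eqref{eq:YD}. Lemma~\ref{lem:descent} shows that \(X=T_{02}\) for an equivariant unitary~\(T\). Then \(A=S_{01}V_{12}^*T_{02}V_{12}\), and~\(T\) satisfies~\eqref{eq:braided} by Lemma~\ref{lem:A}.
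\end{proof}

\section{Relative absorbers and projections}

In this section, \((W^C,P)\) is a \emph{multiplicative unitary with projection} as in~\cite{MRW-semi}. That is, \(W^C\) and~\(P\) are multiplicative unitaries on the same Hilbert space~\(\cH\), and~\(P\) is a bicharacter from~\(W^C\) to itself. We write \(x=(\cK^x,A^x)\) for representations of~\(W^C\). In particular, there are the representations \(\rho\defeq(\cH,W^C)\) and \(\rho_P\defeq(\cH,P)\).

For a braided multiplicative unitary~\(\Br\), let~\(\Pi_0\) be the concrete functor \((\cK,S,T)\mapsto(\cK,S,1)\) on \(\Rep(\Br)\). It describes the canonical projection on the semidirect product, see \cite[Proposition~3.5]{MR}.

\begin{definition}\label{def:semidirect}
We say that \((W^C,P)\) \emph{is a semidirect product} if there are a braided multiplicative unitary~\(\Br\) and a concrete isomorphism \(\Psi\colon\Rep(W^C)\to\Rep(\Br)\) with \(\Psi(\rho_P)=\Pi_0\Psi(\rho)\).
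\end{definition}

If all data are manageable, this means that the two \(\mathrm C^*\)-quantum groups with projection are isomorphic, by \cite[Proposition~2.15 and Theorem~2.18]{MR}. By Theorem~\ref{the:main}, the semidirect product of any~\(\Br\) is a semidirect product in this sense.

\begin{lemma}
\(\Rep(P)\) is a full subcategory of \(\Rep(W^C)\). If~\(P\) induces a functor~\(\Pi\) on \(\Rep(W^C)\), then~\(\Pi\) takes values in \(\Rep(P)\) and is the identity there.
\end{lemma}

\begin{proof}
We have \(W^C_{23}P_{12}(W^C_{23})^*=P_{12}P_{13}=P_{23}P_{12}P_{23}^*\). So the conjugations by \(W^C\) and~\(P\) agree on \(M(P)\otimes1\). By~\eqref{eq:leg}, any representation of~\(P\) is one of~\(W^C\). It is fixed by~\(\Pi\) because of~\eqref{eq:induced}. Since~\(P\) is also a bicharacter from \(W^C\) to~\(P\), Proposition~\ref{pro:functor} shows that \(\Pi x\) is always a representation of~\(P\).
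\end{proof}

\begin{definition}\label{def:relative}
Assume that~\(P\) induces a functor~\(\Pi\). A \emph{relative absorber} is a non-zero object~\(\ell\) of \(\Rep(W^C)\), on a Hilbert space~\(\cL\), with unitaries \(R^x\in\U(\cK^x\otimes\cL)\) for all objects~\(x\), such that
\begin{enumerate}
\item \(\Sigma R^x\) is an arrow \(x\otimes\ell\to\ell\otimes\Pi x\);
\item \(R^ya_1=a_1R^x\) for all arrows \(a\colon x\to y\);
\item \(R^{x\otimes y}=R^x_{13}R^y_{23}\).
\end{enumerate}
\end{definition}

Conditions (2) and~(3) imply \(R^{\tau(x)}=1\). If \(P=1\), we get the natural right absorbers of~\cite{MR}, which are the right regular objects of~\cite{PR}. If \(P=W^C\), we get the braided symmetries of~\cite{PR}.

\begin{lemma}\label{lem:necessary}
If \((W^C,P)\) is a semidirect product, then~\(P\) induces a functor and there is a relative absorber.
\end{lemma}

\begin{proof}
The concrete functor \(\Psi^{-1}\Pi_0\Psi\) maps \(\rho\) to~\(\rho_P\). So it is induced by~\(P\), by Proposition~\ref{pro:functor}, and we may work in \(\Rep(\Br)\) with \(\Pi=\Pi_0\). Let \(\ell\defeq(\cL,U,F)\), and let \(R^x\defeq(Z^S)^*T\) for \(x=(\cK,S,T)\). Conditions (2) and~(3) follow from Lemma~\ref{lem:pair} and~\eqref{eq:tensor}.

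By~\eqref{eq:braided}, \(T\) is an arrow \(x\otimes\ell\to\Pi x\otimes\ell\). It remains to see that \(\Sigma(Z^S)^*\) is an arrow \(\Pi x\otimes\ell\to\ell\otimes\Pi x\). For the representations of the base, this is~\eqref{eq:Z-equiv}. For the other unitaries, it means that \(F_{23}\) commutes with \(Z^S_{12}Z^S_{13}\). This holds because \(Z^S_{12}Z^S_{13}\) is the commutator \([S,V']\) for the left representation \(V'=V_{13}V_{12}\) on \(\cL\otimes\cL\), and~\(F\) commutes with~\(V'\).
\end{proof}

A \emph{natural left absorber} in \(\Rep(P)\) is a non-zero object~\(\lambda\), on a Hilbert space~\(\cE\), with natural unitary arrows \(U_\lambda^d\colon\lambda\otimes d\to\lambda\otimes\tau(d)\) such that \(U_\lambda^{d\otimes d'}=(U_\lambda^{d'})_{13}(U_\lambda^d)_{12}\). It exists if~\(P\) is manageable, by \cite[Proposition~2.17]{MR}. Let \(J^d\defeq\Sigma(U_\lambda^d)^*\Sigma\).

\begin{lemma}\label{lem:sufficient}
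Assume that~\(P\) induces a functor and that~\(\lambda\) is a natural left absorber in \(\Rep(P)\). Then \(\ell\defeq\rho\otimes\lambda\) with \(R^x\defeq J^{\Pi x}_{13}A^x_{12}\) is a relative absorber.
\end{lemma}

\begin{proof}
The operator \(\Sigma R^x\) is the composite of the arrows
\[
x\otimes\rho\otimes\lambda\to\tau(x)\otimes\rho\otimes\lambda\cong\rho\otimes\lambda\otimes\tau(x)\to\rho\otimes\lambda\otimes\Pi x.
\]
The families \(A^x\) and \(J^{\Pi x}\) both satisfy (2) and~(3) in Definition~\ref{def:relative}. So does their product because they act on different legs of~\(\ell\).
\end{proof}

\begin{proposition}\label{pro:from-absorber}
A relative absorber gives a braided multiplicative unitary \(\Br=(P,U,V,F)\) and a fully faithful, concrete functor \(\Psi\colon\Rep(W^C)\to\Rep(\Br)\) with \(\Psi\Pi=\Pi_0\Psi\) and \(\Psi\ell=(\cL,U,F)\). Explicitly,
\[
\Psi x=(\cK^x,A^{\Pi x},T^x),\qquad T^x\defeq(R^{\Pi x})^*R^x.
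\]
\end{proposition}

\begin{proof}
Let \(U\defeq A^{\Pi\ell}\), \(V\defeq R^{\rho_P}\) and \(F\defeq T^\ell\). Let \(d=(\cK,S)\) be a representation of~\(P\). Naturality of~\(R\) for the arrow \(S\colon d\otimes\rho_P\to\tau(d)\otimes\rho_P\) gives
\[
V_{23}S_{12}=S_{12}R^d_{13}V_{23}.
\]
So~\(V\) is a left representation of~\(P\), and \(R^d=(Z^S)^*\). Applying~\(\Pi\) to the arrow \(\Sigma V\colon\rho_P\otimes\ell\to\ell\otimes\rho_P\) gives the Yetter--Drinfeld condition.

The unitary~\(T^x\) is an arrow \(x\otimes\ell\to\Pi x\otimes\ell\), natural in~\(x\), and \(T^{\Pi x}=1\). Applying~\(\Pi\) shows that it is equivariant. Condition~(3) shows that \(\Psi(x\otimes y)\) is given by~\eqref{eq:tensor}. Hence naturality of the family~\(T\) for the arrow~\(T^x\) is equation~\eqref{eq:braided} for~\(T^x\). For \(x=\ell\), we get the braided pentagon equation and that \(F_{12}\) commutes with \(U_{13}U_{23}\).

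Both for \(x=\ell\) and for \(x=\Pi\ell\), the operator \(\Sigma V\) is an arrow \(\rho_P\otimes x\to x\otimes\rho_P\). So naturality gives \(R^x_{23}V_{13}V_{12}=V_{12}V_{13}R^x_{23}\) in both cases. Hence \(F_{23}\) commutes with \(V_{13}V_{12}\). Thus~\(\Br\) is a braided multiplicative unitary and~\(\Psi\) is a concrete functor with \(\Psi\Pi=\Pi_0\Psi\).

Let \(a\colon\Psi x\to\Psi y\) be an arrow. Then \(a_1=(T^y)^*a_1T^x\) is an arrow \(x\otimes\ell\to y\otimes\ell\). Cancelling~\(A^\ell\) shows that~\(a\) is an arrow \(x\to y\).
\end{proof}

\begin{theorem}\label{the:converse}
Let \((W^C,P)\) be a multiplicative unitary with projection.
\begin{enumerate}
\item Let~\(W^C\) be ergodic, so that~\(P\) induces a functor. Then \((W^C,P)\) is a semidirect product if and only if there is a relative absorber.
\item Let~\(P\) be manageable or, more generally, ergodic with a natural left absorber. Then \((W^C,P)\) is a semidirect product if and only if~\(P\) induces a functor on \(\Rep(W^C)\).
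\end{enumerate}
In particular, \((W^C,P)\) is a semidirect product if~\(W^C\) is ergodic and~\(P\) is manageable.
\end{theorem}

\begin{proof}
The conditions are necessary by Lemma~\ref{lem:necessary}. For the converse, take the given relative absorber in case~(1) and the one from Lemma~\ref{lem:sufficient} in case~(2). The functor~\(\Psi\) in Proposition~\ref{pro:from-absorber} is full and concrete, hence injective on objects. We must show that every object \(y=(\cK,S,T)\) of \(\Rep(\Br)\) is in its image.

Since~\(\Psi\) is full, its image contains any object that admits an isometric arrow into an object of the image. Let \(d\defeq(\cK,S)\). There are isometric arrows
\[
y\otimes\Psi\rho\to y\otimes\tau(\ell)\otimes\Psi\rho\cong y\otimes\Psi\ell\otimes\Psi\rho\xrightarrow{\ T_{12}\ }\Psi(d\otimes\ell\otimes\rho).
\]
So \(y\otimes\Psi\rho=\Psi z\) for a representation \(z=(\cK\otimes\cH,A^z)\) of~\(W^C\). Let
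\[
X\defeq A^z_{123}(W^C_{23})^*.
\]
It suffices to prove that~\(X\) is trivial in its second leg. Indeed, then \(A^z=A_{13}W^C_{23}\), and the representation conditions for \(A^z\) and~\(W^C\) imply the one for \(x\defeq(\cK,A)\). So \(\Psi x\otimes\Psi\rho=y\otimes\Psi\rho\), and~\eqref{eq:tensor} gives \(\Psi x=y\).

In case~(1), consider the arrow
\[
W^C_{23}\colon y\otimes\Psi\rho\otimes\Psi\rho\to y\otimes\tau(\rho)\otimes\Psi\rho.
\]
Its source and target are the images of the representations \(A^z_{124}W^C_{34}\) and~\(A^z_{134}\). Since~\(\Psi\) is full, \(W^C_{23}A^z_{124}W^C_{34}=A^z_{134}W^C_{23}\). The pentagon equation turns this into \(W^C_{23}X_{124}=X_{134}W^C_{23}\). So~\(X\) is trivial in its second leg by ergodicity.

In case~(2), we have \(\cL=\cH\otimes\cE\) and \(T^x=(A^{\Pi x}_{12})^*A^x_{12}\). Let \(J\defeq J^{\rho_P}\), so that \((Z^P)^*=J_{13}P_{12}\). We compute~\(T^z\) on \(\cK\otimes\cH\otimes\cH\otimes\cE\), once from this formula and once from~\eqref{eq:tensor}:
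\[
P_{23}^*S_{13}^*A^z_{123}=T^z=P_{23}^*J_{24}^*T_{134}J_{24}W^C_{23}.
\]
Thus \(S_{13}^*X_{123}=J_{24}^*T_{134}J_{24}\). So for any slice \(a\in\B(\cH)\) of \(S_{13}^*X_{123}\) over the legs \(1\) and~\(3\), there is \(q\in\B(\cE)\) with \(Ja_1J^*=q_2\). Naturality for the arrow~\(P\) gives \(J_{23}P_{12}=P_{12}J_{13}J_{23}\). Conjugating~\(a_1\) by both sides, we get
\[
P_{12}a_1P_{12}^*=J_{23}^*q_3J_{23}=a_2.
\]
Since~\(P\) is ergodic, \(a\) is a scalar. So~\(X\) is trivial in its second leg.
\end{proof}

\section{Multiplicative unitaries from partially ordered sets}

Let~\(\Omega\) be a countable partially ordered set that contains a chain of three elements. An \emph{edge} is a pair \(a<c\). Let a group~\(G\) act on~\(\Omega\) by order automorphisms, freely and transitively on the edges. Write \([abc]\) for the orbit of a chain \(a<b<c\), and let~\(\cH\) have these orbits as an orthonormal basis. The following lemma is an instance of the passage from \(2\)-Segal sets to solutions of the pentagon equation in \cite[Section~3.7]{DK}.

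\begin{lemma}\label{lem:poset}
There is a multiplicative unitary~\(W\) on~\(\cH\) with
\[
W\bigl([abd]\otimes[bcd]\bigr)=[abc]\otimes[acd]\qquad\text{for all }a<b<c<d.
\]
\end{lemma}

\begin{proof}
A unique element of~\(G\) moves one given edge to another. So the orbits of chains \(a<b<c<d\) correspond bijectively to the pairs \(([abd],[bcd])\), by gluing along \(b<d\). They also correspond bijectively to the pairs \(([abc],[acd])\). Thus~\(W\) permutes the basis. In the same way, any basis vector of \(\cH^{\otimes3}\) has the form \([abe]\otimes[bce]\otimes[cde]\) for a chain \(a<b<c<d<e\). Both sides of the pentagon equation map it to \([abc]\otimes[acd]\otimes[ade]\).
\end{proof}

\begin{example}\label{exa:affine}
Let \(\Omega=\Q\) and let~\(G\) consist of the increasing affine maps of~\(\Q\). Identify \([abc]\) with \((b-a)/(c-a)\in\Q\cap(0,1)\). This gives a discrete version of a pentagon map of Kashaev and Sergeev~\cite{KaSe}; compare also \cite[Remark~4.5]{BSV}. The orbits \([abc]\) and \([bcd]\) determine the orbit of \(a<b<c<d\). So the slices \((\id\otimes\omega)(\Sigma W)\) include all matrix units \([abd]\mapsto[acd]\), that is, all strictly triangular matrix units. Their commutant is~\(\C\), so~\(W\) is ergodic. The slices \((\id\otimes\omega)W\) are strictly triangular because \([abc]>[abd]\). Their closed span is therefore not self-adjoint. So~\(W\) is not manageable by \cite[Theorem~1.5]{Wor}.
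\end{example}

\subsection{A free construction}

We are going to produce a group action as above that carries some extra structure. We start with a finite configuration and force transitivity by repeated amalgamation. A similar strategy is used to build sharply \(2\)-transitive groups in~\cite{RST}.

\begin{definition}
A \emph{frame} consists of a countable partially ordered set~\(\Omega\), an involution \(c\mapsto c'\) of the set~\(\Omega\), a function \(\epsilon(a,b,c)\in\{\pm1\}\) on the chains \(a<b<c\), and an action of a countable group~\(G\) that preserves these data, such that
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item \(a<c\) implies \(a<c'\);
\item there are no \(c,y\in\Omega\) with \(c\le y\) and \(c'\le y\);
\item \(\epsilon(a,b,d)=\epsilon(a,b,c)\epsilon(a,c,d)\) for \(a<b<c<d\);
\item \(G\) acts freely on the edges.
\end{enumerate}
An \emph{extension} is a frame with \(\tilde\Omega\supseteq\Omega\) and \(\tilde G\supseteq G\) whose data restrict to the given ones.
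\end{definition}

\begin{lemma}\label{lem:extend}
Any frame~\(\Omega\) with at least one edge has an extension in which all edges of~\(\Omega\) lie in one orbit.
\end{lemma}

\begin{proof}
Let \(\Lambda\defeq\{0,0',1,1'\}\) have only the edges \(0<1\) and \(0<1'\). Let~\(\Z/2\) act on it by exchanging \(1\) and~\(1'\). This is a frame. For any edge \(a<c\) in~\(\Omega\), the subset \(\{a,a',c,c'\}\) is isomorphic to~\(\Lambda\) by (F1) and~(F2). We call these subsets \emph{forks}. Each edge lies in exactly one fork. By~(F4), the stabiliser of a fork embeds into~\(\Z/2\).

\emph{The set and the group.} Form a graph of groups with two vertices, carrying \(G\) and~\(\Z/2\). Join them once for each \(G\)-orbit of forks: choose a fork in the orbit, identify it with~\(\Lambda\), and take its stabiliser as the edge group. Let~\(\tilde G\) be the fundamental group and~\(\cT\) the Bass--Serre tree, see~\cite{Serre}. To avoid confusion, we call the edges of~\(\cT\) \emph{links}. Each vertex~\(t\) carries a \emph{piece}~\(\Omega_t\), namely, the fibre at~\(t\) of \(\tilde G\times_G\Omega\) or of \(\tilde G\times_{\Z/2}\Lambda\). The links at a copy of~\(\Omega\) correspond bijectively to its forks. Each link~\(e\) identifies such a fork with the copy of~\(\Lambda\) at its other end.

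Let~\(\tilde\Omega\) be the result of all these identifications. It carries an involution and an action of~\(\tilde G\). Since~\(\cT\) is a tree, the pieces embed into~\(\tilde\Omega\), and \(\cT_x\defeq\{t\mid x\in\Omega_t\}\) is a subtree with \(\cT_{x'}=\cT_x\). The pieces at the two ends of~\(e\) intersect in the fork~\(\Lambda_e\) that was identified. We regard~\(\Omega\) as the piece at the vertex with stabiliser~\(G\). Every edge of a piece lies in a copy of~\(\Lambda\), so all these edges form one \(\tilde G\)-orbit.

\emph{The order.} A \emph{route} from \(x\) to~\(y\) consists of a walk \(t_0,\dotsc,t_n\) in~\(\cT\) and points \(x=z_0,\dotsc,z_{n+1}=y\) with \(z_i\le z_{i+1}\) in~\(\Omega_{t_i}\). Write \(x\le y\) if a route exists. By adding constant steps, we may let the walk start and end at any given vertices of \(\cT_x\) and~\(\cT_y\). So routes may be concatenated. If \(t_{i-1}=t_{i+1}\), then \(z_i\) and~\(z_{i+1}\) lie in a fork on which the two orders agree. Then we may merge three steps into one step in \(\Omega_{t_{i-1}}\), which is strict if one of the three is strict. So any route may be shortened until its walk is a geodesic. Applied to closed walks, this shows that~\(\le\) is a partial order that induces the given order on each piece. It also shows the following:
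\begin{equation}\label{eq:gate}
\parbox{.84\textwidth}{If \(x\le y\), \(x\in\Omega_s\), \(y\in\Omega_t\), and the link~\(e\) lies between \(s\) and~\(t\), then \(x\le z\le y\) for some \(z\in\Lambda_e\).}
\end{equation}

Condition~(F1) follows by looking at the last strict step of a route. To prove~(F2), assume \(c,c'\le y\). Then \(\cT_c\) and~\(\cT_y\) are disjoint, by~(F2) in the pieces. Let~\(e\) be the link that leaves~\(\cT_c\) towards~\(\cT_y\). By~\eqref{eq:gate}, each of \(c\) and~\(c'\) lies strictly below some point of~\(\Lambda_e\). By~(F1), both then lie below the point~\(1\) of~\(\Lambda_e\). This contradicts~(F2) in the piece where~\(e\) starts.

By~(F2), the points of any fork~\(\Lambda_e\) below a given point~\(y\) form a chain. So~\eqref{eq:gate} has the following consequence. If some point of~\(\Omega_t\) lies below~\(y\), then there is a largest such point~\(r_t(y)\). The map~\(r_t\) is monotone. If \(y\notin\Omega_t\), then \(r_t(y)\in\Lambda_e\) for the link~\(e\) from~\(t\) towards~\(\cT_y\).

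\emph{Freeness.} Let \(g\in\tilde G\) fix an edge \(x<y\). Assume first that this edge lies in a piece. Then it lies in a copy of~\(\Lambda\), and the vertex carrying this copy is unique. Otherwise, some copy of~\(\Omega\) between two such vertices would have two forks containing the edge. So~\(g\) fixes that vertex, and \(g=1\) by~(F4) for~\(\Lambda\). If the edge lies in no piece, let~\(t\) be the vertex of~\(\cT_x\) nearest to~\(\cT_y\). Then~\(g\) fixes~\(t\) and hence~\(r_t(y)\). We have \(x<r_t(y)\) because~\(x\) is not in the fork that leads from~\(t\) towards~\(\cT_y\). So \(g=1\) by the first case.

\emph{The function~\(\epsilon\).} Fix \(a\in\tilde\Omega\). We define \(w_t(x,y)\in\{\pm1\}\) for \(x,y\in\Omega_t\) with \(a<x\le y\). If \(t\in\cT_a\), we use the function \(\epsilon(a,x,y)\) of the piece, and the value~\(1\) if \(x=y\). If \(t\notin\cT_a\), let~\(s\) be the vertex of~\(\cT_a\) nearest to~\(t\), and let
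\[
w_t(x,y)\defeq w_s(r_s(x),r_s(y)).
\]
This makes sense: \(r_s(x)\) lies in the fork that leads from~\(s\) towards~\(t\), which does not contain~\(a\), so \(r_s(x)>a\). Each~\(w_t\) satisfies \(w_t(x,z)=w_t(x,y)w_t(y,z)\). The functions at adjacent vertices agree on the common fork. If both vertices are in~\(\cT_a\), this holds because the points of the fork above~\(a\) are pairwise incomparable. Otherwise, it holds because both have the same nearest vertex in~\(\cT_a\).

For \(a<b<c\), choose a route from \(b\) to~\(c\) and let
\[
\tilde\epsilon(a,b,c)\defeq\prod_{i=0}^nw_{t_i}(z_i,z_{i+1}).
\]
We claim that this does not depend on the route. Adding constant steps and shortening do not change the product. So we may assume that the walk is a fixed geodesic, with links \(e_1,\dotsc,e_n\) and \(z_i\in\Lambda_{e_i}\). Let~\(m_i\) be the largest point of~\(\Lambda_{e_i}\) below~\(c\), and \(m_{n+1}\defeq c\). Then \(z_i\le m_i\), and \(m_i\le m_{i+1}\) by~\eqref{eq:gate}. Replace \(z_i\) by~\(m_i\) for \(i=n,\dotsc,1\) in turn. Each replacement moves the factor \(w_{t_i}(z_i,m_i)=w_{t_{i-1}}(z_i,m_i)\) from one step to the preceding one. This proves the claim.

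Concatenating routes gives~(F3). The function~\(\tilde\epsilon\) extends~\(\epsilon\). It is \(\tilde G\)-invariant because it does not depend on any choices.
\end{proof}

\begin{theorem}\label{the:example}
There are a multiplicative unitary~\(W\) on a separable Hilbert space~\(\cH\) and self-adjoint unitaries \(u,v\in\U(\cH)\) such that
\[
W(u\otimes1)W^*=u\otimes u,\qquad W^*(1\otimes v)W=v\otimes v,
\]
and \(vuvu\) is not a scalar.
\end{theorem}

\begin{proof}
Start with the eight points \(a,b_1,b_2,c,a',b_1',b_2',c'\) and the trivial group. Let~\(a\) lie below \(b_i,b_i',c,c'\) and let~\(b_i\) lie below \(c,c'\) for \(i=1,2\), with no other edges. Let \(\epsilon(a,b_1,c')=-1\), and let \(\epsilon=1\) on the other three chains of three elements. This is a frame.

Apply Lemma~\ref{lem:extend} repeatedly and take the union. We get a frame whose group acts freely and transitively on the edges. Let~\(W\) be as in Lemma~\ref{lem:poset} and define
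\[
u[xyz]\defeq\epsilon(x,y,z)[xyz],\qquad v[xyz]\defeq[xyz'].
\]
The equation for~\(u\) is~(F3). The equation for~\(v\) follows by applying the involution to the last point of the chain in the definition of~\(W\). The operator \(vuvu\) multiplies \([xyz]\) by \(\epsilon(x,y,z)\epsilon(x,y,z')\). This factor is~\(-1\) for \([ab_1c]\) and~\(1\) for \([ab_2c]\).
\end{proof}

\begin{corollary}\label{cor:counter}
Let~\(W\) be as in Theorem~\textup{\ref{the:example}}.
\begin{enumerate}
\item \(W\) has a representation and a left representation that are not paired. In particular, \(W\) is not ergodic.
\item \(\Rep(W)\) has no non-zero object~\(\lambda\) with \(\lambda\otimes x\cong\lambda\otimes\tau(x)\) for all~\(x\). In particular, it has no natural left absorber.
\item There is a multiplicative unitary with projection \((W^C,P)\) such that~\(P\) is manageable and generates the group~\(\Z/2\), but induces no functor on \(\Rep(W^C)\). This pair is not a semidirect product.
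\end{enumerate}
\end{corollary}

\begin{proof}
The unitaries \(u\) and~\(v\) are a representation and a left representation on~\(\C\), and \([u,v]=vuvu\). This proves~(1).

Let~\(\lambda\) be as in~(2). The objects \(\rho\otimes u\) and~\(\rho\) have the same Hilbert space, so
\[
\tau(\lambda)\otimes\rho\otimes u\cong\lambda\otimes\rho\otimes u\cong\lambda\otimes\tau(\rho)\cong\lambda\otimes\rho\cong\tau(\lambda)\otimes\rho.
\]
Since~\(\rho\) is paired with~\(v\), it follows that \(\rho\otimes u\) is paired with~\(v\). But \([W_{12}u_2,v]=v\otimes vuvu\) is not trivial in the second leg. This proves~(2).

For~(3), let \(e_0,e_1\) be the diagonal projections on~\(\C^2\) and let~\(\sigma\) exchange the two basis vectors. Then \(W^0\defeq\sum_k\sigma^k\otimes e_k\) is the multiplicative unitary of~\(\Z/2\). On \(\cH\otimes\C^2\), define
\[
W^C\defeq W_{13}W^0_{24},\qquad g\defeq v\otimes\sigma,\qquad f_k\defeq1\otimes e_k,\qquad P\defeq\sum_{k\in\Z/2}g^k\otimes f_k.
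\]
We have \(g^2=1\), \((W^C)^*(1\otimes g)W^C=g\otimes g\), and
\[
W^C(f_k\otimes1)(W^C)^*=\sum_{i+j=k}f_i\otimes f_j=P(f_k\otimes1)P^*.
\]
These equations show that~\(P\) is a multiplicative unitary and a bicharacter from~\(W^C\) to itself. It generates~\(\Z/2\). It is manageable, with \(Q=1\) in \cite[Definition~1.2]{Wor}, because its partial transpose is unitary. The unitary \(u\otimes1\) is a representation of~\(W^C\) on~\(\C\), and
\[
[u\otimes1,P]=1\otimes f_0+(vuvu\otimes1)\otimes f_1.
\]
So \(u\otimes1\) and~\(P\) are not paired. Lemma~\ref{lem:necessary} finishes the proof.
\end{proof}

By~(1), the Yetter--Drinfeld condition cannot be dropped from Lemma~\ref{lem:braiding}. By~(2), the method of \cite{MR} could not have given Theorem~\ref{the:main} in general. By~(3), ergodicity cannot be dropped from the last statement of Proposition~\ref{pro:functor} or of Theorem~\ref{the:converse}. Statement~(3) refers to Definition~\ref{def:semidirect}; we make no claim about weaker equivalences that do not preserve the representation category.

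\end{document}
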